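# On the lifetime of coupled supercritical pitchfork bifurcations under multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiplicative noise can drive a supercritical system arbitrarily close to zero. For a single pitchfork with weak noise, the time needed to fall below a small level $\varepsilon$ is a power of $1/\varepsilon$. We determine this lifetime for diffusively coupled pitchforks on $\mathbb Z^d$. Whenever the zero state has a positive Lyapunov exponent, it equals $\exp\{(\kappa+o(1))|\log\varepsilon|^{d+1}\}$, almost surely and in the mean. The barrier $\kappa\in(0,\infty)$ solves a variational problem with a free boundary and obeys an Arrhenius law for weak noise. At the bifurcation point it vanishes for $d=1$, whereas for $d\ge3$ and weak noise it stays bounded away from zero.

---

Populations, reacting mixtures and economies consist of many interacting parts. Close to an instability each part follows a normal form, and a fluctuating environment can enter that normal form in two ways. Additive noise pushes the state wherever it is. Noise on the control parameter is multiplicative: it leaves the zero state invariant and can make it stable [2–4]. One then asks whether the system dies out, and how long it lives.

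Reimann [1] raised these questions for the Itô equation
$$dX_t=(\lambda X_t-X_t^3)\,dt+\sigma X_t\,dW_t ,\qquad \lambda,\sigma>0. \tag{1}$$
He concluded that $X_t$ vanishes in finite time for every $\sigma$, and estimated the lifetime by an Arrhenius formula. This conclusion needs correcting. The drift of $Y=\sigma^{-1}\log X$ contains $e^{2\sigma Y}$ where [1] has $Y^2$. In fact
$$X_t^{-2}=e^{-2B_t}\Big(X_0^{-2}+2\int_0^te^{2B_s}ds\Big),\qquad B_t=(\lambda-\sigma^2/2)t+\sigma W_t ,$$
so zero is never reached. For $\sigma<\sigma_*=\sqrt{2\lambda}$ the process is positive recurrent [2–4].

The meaningful lifetime is the first time $\tau_u$ at which the state falls to $\varepsilon=e^{-u}$. With $\nu=2\lambda/\sigma^2-1>0$, the classical exit-time formula gives
$$\mathbb E\tau_u\sim \nu^{-1}\sigma^{\nu-2}\,\Gamma(\nu/2)\,e^{\nu u}\qquad(u\to\infty). \tag{2}$$
Such power laws are familiar in ecology [5], and power-law bounds are known for systems with finitely many components [6]. Persistence has been proved for finitely many patches [7] and for bounded spatial domains [8, 9]. For all-to-all coupling there is a mean-field Arrhenius estimate [10]. None of these works gives the lifetime in an infinite system with local coupling.

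This note treats that case. We consider the lattice version of the multiplicative-noise equation of [11],
$$dX_t(x)=\Big[\lambda X_t(x)-X_t(x)^3+D\sum_{y\sim x}\big(X_t(y)-X_t(x)\big)\Big]dt+\sigma X_t(x)\,dW_t(x), \tag{3}$$
where $x\in\mathbb Z^d$, $d\ge1$, $D>0$, and the $W(x)$ are independent two-sided Wiener processes. The initial state is deterministic and lies between two positive constants. Put $\tau_u=\inf\{t\ge0:X_t(0)\le e^{-u}\}$. We prove that, whenever the zero state has a positive Lyapunov exponent,
$$\log\tau_u\sim\kappa\,u^{d+1}, \tag{4}$$
with $\kappa$ given by (14) below. The noise need not be small.

The closest work on the exponent $d+1$ concerns downward deviations of the linear equation and of directed polymers [12, 13]. The idea of using many independent routes goes back to Kesten [14]. For first-passage percolation, existence of a volume-order rate was proved by Basu, Ganguly and Sly [15] and extended by Verges [16]. We borrow their idea of assembling a large deviation from boxes in which the profile is nearly affine. Here the cubic term creates a free boundary and the time horizon is unbounded. We obtain the affine boxes by a different route, smoothing the profile by Gaussian log-concavity.

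*Preliminaries.* We write $|\cdot|$ for the maximum norm of a vector and for the cardinality or volume of a set, and $|\cdot|_2$ for the Euclidean norm. Positive constants $c,C$ may change from line to line.

Let $\Phi^\Lambda_{s,t}$ be the flow of (3) in a finite set $\Lambda$, with value zero outside. The substitution $X=e^{\sigma W}\tilde X$ defines it for every continuous $W$. By comparison of cooperative differential equations, it increases with $\Lambda$ and with the initial state, and $\Phi^\Lambda(af)\ge a\Phi^\Lambda(f)$ for $0\le a\le1$. The solution of (3) is the increasing limit as $\Lambda\uparrow\mathbb Z^d$, and it inherits the flow property. Jensen's inequality and comparison with $\dot m=\lambda m-m^3$ give $\mathbb EX_t(x)\le C$. For $t\ge1$ this bound is uniform over all non-negative initial states.

Let $S$ be the walk that jumps to each neighbour at rate $D$, with expectation $\mathsf E_x$. The flow is dominated by the linear flow
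$$Z_{s,t}f(x)=\mathsf E_x\Big[f(S_{t-s})\exp\Big\{(\lambda-\tfrac{\sigma^2}2)(t-s)+\sigma\int_s^tdW_r(S_{t-r})\Big\}\Big]. \tag{5}$$
For bounded $f\ge0$ with $f\not\equiv0$, the Lyapunov exponent
$$\gamma=\lim_{t\to\infty}t^{-1}\log Z_{0,t}f(0)$$
exists almost surely and is a constant independent of $f$ [17]. By the superadditive ergodic theorem, $\gamma=\lim t^{-1}\mathbb E\log Z_{0,t}\delta_0(0)$. We can write $\gamma=\lambda-\lambda_c$ with $\lambda_c$ independent of $\lambda$, and Jensen's inequality gives $0\le\lambda_c\le\sigma^2/2$.

If $\gamma<0$, then $X_t(0)$ decays exponentially and $\tau_u=O(u)$. **From now on we assume $\gamma>0$.** This includes all $\sigma<\sigma_*$.

Split $Z=Z^{\le m}+Z^{>m}$ according to the number of jumps in (5). If $f$ changes by at most $G$ between neighbours, the Poisson tail bound gives
$$\mathbb E\,Z^{>m}_{s,s+n}e^f(x)\le\exp\{f(x)+C_Gn-m\}. \tag{6}$$

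We use two properties of Wiener measure. Call an event *decreasing* if it is preserved when continuous, piecewise linear, non-decreasing functions are subtracted from the $W(x)$. Upper bounds on $X$, $Z$, $Z^{\le m}$ and $Z^{>m}$ define decreasing events.

- **Harris' inequality** [18]. Decreasing events are positively correlated. The version for Wiener measure follows by conditioning on finitely many increments and using martingale convergence.
- **Log-concavity** [19]. If an event $A$ contains a convex combination $\sum a_iA_i$ of convex events, then $\mathbb P(A)\ge\prod\mathbb P(A_i)^{a_i}$.

By Hölder's inequality, $\log Ze^f(x)$ and $\log Z^{\le m}e^f(x)$ are jointly convex in $(W,f)$.

*Independent columns.* We first show that finite pieces of the lattice sustain themselves. Choose a power of two $n_0$ with $\mathbb E\log Z_{0,n_0}\delta_0(0)>0$. For $0<a\le1$ and a cube $\Lambda$ centred at the origin, put
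$$Y_k(x)=\log\big[a^{-1}\Phi^{x+\Lambda}_{kn_0,(k+1)n_0}(a\delta_x)(x)\big].$$
The explicit one-site solution gives $Y_0(0)\ge-C-C\sup_{0\le r\le n_0}|W_r(0)|$. As $a\downarrow0$ and $\Lambda\uparrow\mathbb Z^d$, the variable $Y_0(0)$ increases to $\log Z_{0,n_0}\delta_0(0)$. We can therefore fix $\Lambda$, and $a$ below the initial state, so that $\mathbb EY_0(0)>0$. Then $b:=\mathbb Ee^{-\alpha Y_0(0)}<1$ for some $\alpha>0$.

Define $Q_0(x)=0$ and $Q_{k+1}(x)=(Q_k(x)-Y_k(x))_+$. The comparison properties of the flow and the inequality $\mathbb Ee^{\alpha Q_{k+1}}\le1+b\,\mathbb Ee^{\alpha Q_k}$ give, by induction,
$$X_{kn_0}(x)\ge ae^{-Q_k(x)},\qquad \mathbb Ee^{\alpha Q_k(x)}\le(1-b)^{-1}. \tag{7}$$
Sequences belonging to disjoint cubes $x+\Lambda$ are independent.

*Spreading.* Next we show that a high value spreads to distant sites with overwhelming probability. Before its starting time, freeze $X$ at its initial state. Put $g=-\frac12\log(1+X^{-2})$, so that $0\le\min(\log X,0)-g\le1$. Itô's formula gives
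$$dg_t(x)\ge\Big[\frac D3\sum_{y\sim x}e^{g_t(y)-g_t(x)}-C\Big]dt+\sigma\vartheta_t(x)\,dW_t(x), \tag{8}$$
with adapted $\vartheta\in[0,1]$. Indeed, neighbour $y$ contributes $DX(y)/[X(x)(1+X(x)^2)]$ to the drift, and all other terms are bounded. If $X(x)\le1$, this contribution is at least $\frac D3e^{g(y)-g(x)}$. If $X(x)>1$, then $e^{g(y)-g(x)}\le\sqrt2$. At frozen times (8) holds with $\vartheta=0$.

We claim that for integers $R\ge1$, $|x-y|\le R$, $0<T\le R$, $v>0$ and all real $s$,
$$\mathbb P\{g_{s+T}(y)\le g_s(x)-CR\log(eR/T)-v\}\le e^{-cv^2R^d/T}. \tag{9}$$

Consider first one step, from $x$ to a neighbour $x'$, during $[r,r+h]$. Put $w=(t-r)/h$ and $z=g_t(x)-g_t(x')$. By (8), the drift of $(1-w)g_t(x)+wg_t(x')$ is at least
$$\tfrac D3we^z-z/h-C\ \ge\ h^{-1}\big[1+\log(Dwh/3)\big]-C.$$
Integrating, $g_{r+h}(x')-g_r(x)$ is at least $-\log_+(1/h)-C(1+h)$ plus a martingale increment. The same holds for an idle step $x'=x$.

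Now choose $\xi$ uniformly among the sites with $|\xi-x|\le R$. Pass through the points $x+\lfloor i(\xi-x)/(2R)\rfloor$ for $i=0,\dots,2R$, and then through $y+\lfloor i(\xi-y)/(2R)\rfloor$ for $i=2R,\dots,0$. Join consecutive points by $d$ steps, one per coordinate and possibly idle. This makes $N=4dR$ steps.

In either half, the point with index $i\ge1$ equals a given site with probability at most $(2/i)^d$. Hence step $j$ involves a given site with probability at most $Cj_*^{-d}$, where $j_*=\min(j,N+1-j)$. Give step $j$ the duration $h_j=Tj_*^d/\sum_ii_*^d$. Then
$$\sum_j\log_+(1/h_j)\le CR\log(eR/T).$$
Sum the one-step inequalities and average over $\xi$. The averaged martingale has quadratic variation at most $C\sum_jh_jj_*^{-d}\le CT/R^d$. The exponential martingale inequality proves (9).

Two consequences will be needed. The first is that, for large $u$,
$$\sup_{t,x}\mathbb P\{X_t(x)\le e^{-u}\}\le e^{-cu^{d+1}}. \tag{10}$$
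To see this, take $R$ large and $s\in n_0\mathbb Z$ with $R/2\le t-s\le R$. There are at least $cR^d$ independent columns within distance $R$ of $x$. By (7), one of their centres has $X_s>e^{-R}$, except with probability $e^{-cR^{d+1}}$. (For $s\le0$ this is trivial.) Apply (9) with $v=R$ to every possible centre. We get $g_t(x)\ge-CR$ except with probability $CR^de^{-cR^{d+1}}$. Taking $R$ to be a small multiple of $u$ gives (10).

The second says that a sudden fall is still less likely. For all $\delta,K>0$ there is $\theta\in(0,1)$ such that, for large $u$,
$$\mathbb P\{g_{s+T}(y)\le g_s(x)-\delta u/2\}\le e^{-Ku^{d+1}}\quad\text{if }1\le T\le\theta u,\ |x-y|\le2T. \tag{11}$$
Here use (9) with $r=(T/u)^{1/(d+1)}$, $R=\lceil ru\rceil$ and $v=\delta u/4$. For small $\theta$ we have $R\ge2T$. The deterministic loss is at most $Cur\log(2e/r^d)\le\delta u/4$, and the exponent is at least $c\delta^2u^{d+1}/r\ge Ku^{d+1}$.

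*The local cost.* We now define the cost, per unit of space-time volume, of holding a profile of slope $p$ to a growth rate at most $q$. Put $e_p(x)=e^{p\cdot x}$ and
$$H(p)=\lambda+2D\sum_{i=1}^d(\cosh p_i-1),$$
so that $\mathbb EZ_{0,n}e_p=e^{nH(p)}e_p$. For a cube $B$ of $\ell^d$ sites, let $A_{n,\ell}(q,p)$ be the event that $Z_{0,n}e_p\le e^{qn}e_p$ on $B$. Harris' inequality gives $\mathbb P(A_{n,\ell'})\ge\mathbb P(A_{n,\ell})^{\lceil\ell'/\ell\rceil^d}$. Therefore
$$L_n(q,p):=\lim_{\ell\to\infty}\frac{-\log\mathbb P(A_{n,\ell}(q,p))}{n\ell^d}=\inf_\ell\frac{-\log\mathbb P(A_{n,\ell}(q,p))}{n\ell^d}. \tag{12}$$
This function is non-increasing in $q$ and even in $p$. By log-concavity it is convex.

To bound it above, fix $\eta>0$ and define $v$ by $\sigma v=(H(p)-q)_++\eta$. Let $B'$ be the $\sqrt\ell$-neighbourhood of $B$. Let $\mathbb P'$ give the $W(y)$, $y\in B'$, the drift $-v$ during $[0,n]$. By Markov's inequality and (6), each single-site condition fails with $\mathbb P'$-probability at most $e^{-n\eta}+o(1)$ as $\ell\to\infty$. Harris' inequality under $\mathbb P'$, followed by Hölder's inequality for the Cameron–Martin density, gives
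$$\mathbb P(A_{n,\ell})\ge\big(1-e^{-n\eta}-o(1)\big)^{(1+1/\eta)\ell^d}\,e^{-(1+\eta)v^2n|B'|/2}.$$
In particular $L_n$ is finite, and hence continuous.

To bound it below, let $\mathsf P^p_x$ be the law of the walk that jumps by the unit vector $e$ at rate $De^{p\cdot e}$. Jensen's inequality gives
$$\log\frac{Z_{0,n}e_p(x)}{e_p(x)}\ge n\big(H(p)-\tfrac{\sigma^2}2\big)+\sigma\sum_y\int_0^n\mathsf P^p_x(S_{n-r}=y)\,dW_r(y).$$
The kernel is doubly stochastic. So the average of the last term over $x\in B$ is a centred Gaussian variable of variance at most $\sigma^2n/\ell^d$, and its tail bounds $\mathbb P(A_{n,\ell})$.

We also have $L_{2n}\le L_n$. Indeed, impose the conditions

- $Z_{0,n}e_p\le e^{qn}e_p$ on $B'$;
- $Z_{n,2n}e_p\le e^{qn}e_p$ on $B$;
- $Z^{>\sqrt\ell}_{0,2n}e_p\le\eta e^{2qn}e_p$ on $B$.

Together they imply $A_{2n,\ell}(q+\eta,p)$, and by (6) the third has probability tending to one. Apply Harris' inequality, then let $\ell\to\infty$ and $\eta\to0$.

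Thus $L_{2^k}$ decreases to a finite convex function $L$. The two bounds above give
$$\frac{(H(p)-\sigma^2/2-q)_+^2}{2\sigma^2}\le L(q,p)\le\frac{(H(p)-q)_+^2}{2\sigma^2}. \tag{13}$$
Moreover $Z_{0,kn_0}1(x)\le1$ implies $\sum_{j<k}Y_j(x)\le0$, which has probability at most $b^k$. Independence of the columns yields $L(0,0)\ge|\log b|/(n_0|\Lambda|)>0$.

Let $\mathcal A$ be the set of $C^1$ functions $\phi$ on $(-\infty,0]\times\mathbb R^d$ for which $\{\phi\le0\}$ is bounded. Define
$$I(\phi)=\int_{\{\phi<0\}}L(\partial_t\phi,\nabla\phi)\,dt\,dx,\qquad \kappa=\inf\{I(\phi):\phi\in\mathcal A,\ \phi(0,0)\le-1\}. \tag{14}$$
The function $\phi$ describes a hole in $u^{-1}\log X$ on the space-time scale $u$. Outside the hole the cubic term stops the growth at no cost. Clearly $\kappa<\infty$. For $\phi\in\mathcal A$ and $s>0$,
$$I(\phi)\ge s^{d+1}\kappa\ \text{ if }\phi(0,0)\le-s,\qquad\qquad I(\phi)\ge L(0,0)\,|\{\phi<0\}|. \tag{15}$$
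The first inequality follows by considering $\phi(s\,\cdot)/s$. For the second, convexity and symmetry give $L(q,p)\ge L(q,0)\ge L(0,0)-a'q$ for some $a'\ge0$, while $\int_{\{\phi<0\}}\partial_t\phi=\int\min(\phi(0,x),0)\,dx\le0$.

In the next two arguments we shift the clock so that the process starts at time $-t$ and is observed at time $0$. A *grid point* is a point of $\mathbb G=n\mathbb Z\times\mathbb Z^d$, where $n$ is a power of two.

*Making a hole.* We show that for every $\eta'>0$ there is $M$ such that, for large $u$,
$$\mathbb P\{X_t(0)\le e^{-u}\}\ge e^{-(\kappa+\eta')u^{d+1}}\qquad\text{for all }t\ge Mu, \tag{16}$$
uniformly over all non-negative initial states.

Take $\phi$ nearly optimal in (14). Modify it where it is positive, so that $\phi(z)=|z|_2$ far from the origin. Choose $M$ so that $\phi>0$ at all times up to $-M+2$. Fix $n$ and $\eta\in(0,\frac12)$, and put $f_s(x)=u\phi(s/u,x/u)+2\eta u$. At grid points with $-(M-1)u\le s\le0$ we impose three families of decreasing conditions.

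(a) Where $\phi>-\eta$, require $X_s(x)\le e^{f_s(x)}$. By the uniform first-moment bound, this family fails with probability at most $C\sum e^{-f_s(x)}$, which tends to zero.

(b) Where $\phi\le-\eta$, require $Z^{>m}_{s-n,s}e^{f_{s-n}}(x)\le\eta e^{f_s(x)}$. By (6) we can fix $m$, independently of $u$, so that each condition has probability at least $e^{-\eta}$.

(c) Partition the half-space into cubes of side $\beta$ and keep those that meet $\{\phi\le-\eta\}$. For small $\beta$ they lie in $\{\phi<0\}$. For each such cube $Q$, let $(q,p)$ be the value of $(\partial_t\phi,\nabla\phi)$ at its centre. Require $Z_{s-n,s}e_p(x)\le e^{(q-2\eta)n}e_p(x)$ at the grid points of $uQ$.

For small $\beta$ and large $u$, at the points in (c) we have
$$f_{s-n}(y)\le f_s(x)+p\cdot(y-x)-qn+\eta/2\qquad(|y-x|\le m).$$
Hence, where $\phi\le-\eta$, conditions (b) and (c) give
$$Z_{s-n,s}e^{f_{s-n}}\le(e^{-3\eta/2}+\eta)e^{f_s}\le e^{f_s}.$$
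Since $X_s\le Z_{s-n,s}X_{s-n}$, induction and (a) give $X_s\le e^{f_s}$ at all the grid points considered. The observed value is thus at most $e^{-(1-2\eta)u}$.

By Harris' inequality and (12), all the conditions hold together with probability at least
$$\exp\Big\{-u^{d+1}\Big[\sum_Q|Q|\,L_n(q-2\eta,p)+\eta|\{\phi<0\}|+o(1)\Big]\Big\}.$$
Let $\beta\to0$, then $n\to\infty$, then $\eta\to0$. The upper limit of the bracket is at most $I(\phi)$. Rescaling $u$ by $1-2\eta$ proves (16).

*No hole is cheaper.* We now prove
$$\limsup_{u\to\infty}u^{-(d+1)}\log\sup_{t\ge0}\mathbb P\{X_t(0)\le e^{-u}\}\le-\kappa. \tag{17}$$
The plan is to record the profile on sparse time slices, smooth it, and turn it into a competitor in (14).

Put $K=\kappa+1$. By (10), choose $C_0\ge2$ with $\mathbb P\{X_s(x)\le e^{-C_0u}\}\le e^{-Ku^{d+1}}$. Fix a small $\delta>0$, take $\theta$ from (11), and set $M=\lceil C_0/\delta\rceil+5$. Write $\Omega_j=[-j,0]\times[-j,j]^d$. Let $n$ be the power of two in $[u^{1/4},2u^{1/4})$, and let $m=\lfloor\sqrt u\rfloor$. Let $E$ be the event that the observed value is at most $e^{-u}$.

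**Step 1: recording the profile.** At the grid points of $u\Omega_M$ put
$$f_s(x)=\min\big(0,\lfloor\log X_s(x)+\delta u\rfloor\big),\qquad\chi=\mathbf 1_{\{f=0\}}.$$
Call an integer-valued profile $f$ *regular* if

1. $-C_0u\le f\le0$;
2. $f_0(0)\le-(1-\delta)u$;
3. $f_{s'}(y)>f_s(x)-\delta u$ whenever $0<s'-s\le\theta u$ and $|x-y|\le2(s'-s)$.

Discard the events $\{X_s(x)\le e^{-C_0u}\}$ and the events in (11), over all these grid points and pairs of them. Their total probability is at most $e^{-(K-o(1))u^{d+1}}$. On the rest of $E$ the profile is regular. Also $f_s=0$ there whenever $s-n$ precedes the starting time, by (11) with $T=n$. The number of regular profiles is at most $(C_0u+1)^{Cu^{d+1}/n}=e^{o(u^{d+1})}$.

Put $C_1=2\lambda+\sigma^2+1$. Let $\mathcal N$ be the decreasing event that, at all grid points of $u\Omega_M$,
$$Z_{s-n,s}1(x)\le e^{C_1n}\qquad\text{and}\qquad\int_{s-n}^s\big(Z_{s-n,r}1(x)\big)^2dr\le e^{C_1n}.$$
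Since $\mathbb E(Z_{0,r}1(x))^2\le e^{(2\lambda+\sigma^2)r}$, we have $\mathbb P(\mathcal N)\to1$. Harris' inequality gives $\mathbb P(E)\le2\,\mathbb P(E\cap\mathcal N)$.

On $\mathcal N$, outside the discarded events, every grid point of $u\Omega_{M-1}$ satisfies
$$\log Z^{\le m}_{s-n,s}e^{f_{s-n}}(x)\le f_s(x)+2+C_1n\chi_s(x). \tag{18}$$
If $f_s(x)=0$, this follows from $f\le0$ and the definition of $\mathcal N$. Otherwise the process is already running at time $s-n$. Let $\tilde X$ be the solution in $\{|y|\le Mu\}$ started at that time from $e^{f_{s-n}-\delta u}$. Then $\tilde X\le X$ and $\tilde X\le e^{-\delta u}Z1$, so
$$\sum_y\int_{s-n}^s\tilde X_r(y)^2dr\le(2Mu+1)^de^{C_1n-2\delta u}\le1 .$$
The Feynman–Kac formula with the additional potential $-\tilde X^2$ gives
$$X_s(x)\ge e^{-1-\delta u}Z^{\le m}_{s-n,s}e^{f_{s-n}}(x).$$
Since $X_s(x)<e^{f_s(x)+1-\delta u}$, inequality (18) follows.

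For a deterministic profile $f$, let $\mathcal C_f$ be the convex set of noise paths that satisfy (18). We have shown, uniformly in $t$, that
$$\mathbb P(E)\le e^{o(u^{d+1})}\max_{f\text{ regular}}\mathbb P(\mathcal C_f)+e^{-(K-o(1))u^{d+1}}. \tag{19}$$

**Step 2: smoothing.** Fix $0<\rho<\theta/4$ and a smooth probability density $k$ supported in $(-2\rho,-\rho)\times(-\rho,\rho)^d$. Put $\Sigma=\sum_{w\in\mathbb G}k(w/u)$. For $z\in\Omega_{M-2}$ define
$$\phi_u(z)=\frac1{u\Sigma}\sum_{w\in\mathbb G}k\Big(\frac wu-z\Big)f(w),\qquad \chi_u(z)=\frac1\Sigma\sum_{w\in\mathbb G}k\Big(\frac wu-z\Big)\chi(w).$$
On the grid, the pair $(u\phi_u(\cdot/u),\chi_u(\cdot/u))$ is a convex combination of grid translates of $(f,\chi)$. Each translate satisfies (18) on $u\Omega_{M-3}$ with probability at least $\mathbb P(\mathcal C_f)$. The constraint (18) is jointly convex in $(W,f,\chi)$. By log-concavity, the smoothed pair therefore also satisfies (18) on $u\Omega_{M-3}$ with probability at least $\mathbb P(\mathcal C_f)$.

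Take a sequence of $u$ and of regular profiles that realizes the upper limit of $u^{-(d+1)}\log\max_f\mathbb P(\mathcal C_f)$. For fixed $\rho$, each derivative of $\phi_u$ and $\chi_u$ is bounded uniformly in $u$ and $f$. Along a subsequence they converge in $C^2$ to functions $\phi$ and $\bar\chi$. Regularity gives
$$-C_0\le\phi\le0,\qquad0\le\bar\chi\le1,\qquad\phi(0,0)\le-1+2\delta .$$

The set $J=\{\phi<-\delta,\ \bar\chi>0\}$, on which smoothing has mixed the hole with its exterior, is small:
$$|J|\le C_\delta\,\rho, \tag{20}$$
with $C_\delta$ independent of $\rho$. Indeed, suppose that $(s,x)$ and $(s',x)$ lie in $J$, with $2\rho\le s'-s\le\theta/2$. For large $u$, the averaging window of the first contains a grid point with $f=0$, and that of the second contains one with $f<-\delta u$. These two points are between $\rho u$ and $\theta u$ apart in time and at most $2\rho u$ apart in space. This contradicts property 3. So each line $x=\text{const}$ meets $J$ in a set of diameter at most $2\rho$ within any time interval of length $\theta/2$, which gives (20).

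**Step 3: the cost of a smooth profile.** Along the subsequence,
$$\limsup u^{-(d+1)}\log\mathbb P(\mathcal C_f)\le-I_*,\qquad I_*=\int_{\Omega_{M-3}}L(\partial_t\phi+C_1\bar\chi,\nabla\phi). \tag{21}$$
To prove this, fix $\eta>0$ and a large constant $A$. Then partition $\Omega_{M-3}$ into half-open cubes $Q$ of sufficiently small side $\beta$. Let $(q,p)$ be the value of $(\partial_t\phi+C_1\bar\chi,\nabla\phi)$ at the centre of $Q$. For large $u$, Taylor's formula and the smoothed inequality (18) give
$$Z^{\le An}_{s-n,s}e_p(x)\le e^{(q+\eta)n}e_p(x)\qquad\text{at the grid points of }uQ .$$

For each $s$ and $Q$, keep this condition only on a spatial cube of $\ell^d$ sites, with $\ell\sim\beta u$, at distance more than $An$ from the sides of $uQ$. The resulting events $F_{s,Q}$ depend on disjoint parts of the noise, so they are independent.

By (6), the decreasing event that $Z^{>An}_{s-n,s}e_p\le e^{qn}e_p$ on that spatial cube has probability at least $\frac12$. This requires only that $A$ be large in terms of the bounds on the first derivatives of $\phi$. Harris' inequality, (12) and $L_n\ge L$ now give
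$$\mathbb P(F_{s,Q})\le2\,\mathbb P\big(A_{n,\ell}(q+2\eta,p)\big)\le2e^{-n\ell^dL(q+2\eta,p)}.$$
Multiply these $O(u/n)$ bounds, then let $\beta\to0$ and $\eta\to0$. This proves (21).

**Step 4: a competitor.** Put $\langle z\rangle=(1+|z|_2^2)^{1/2}$ and
$$\psi=(1-\delta)\phi+\delta\langle z\rangle .$$
This function is positive outside $\Omega_{M-4}$. It can therefore be continued from $\Omega_{M-3}$ by positive values to an element of $\mathcal A$. Furthermore $\psi(0,0)\le-1+4\delta$, and $\psi<0$ implies $\phi<-\delta$. We have
$$(\partial_t\psi,\nabla\psi)=(1-\delta)\big(\partial_t\phi+C_1\bar\chi,\nabla\phi\big)+\delta\Big(\partial_t\langle z\rangle-\tfrac{1-\delta}\delta C_1\bar\chi,\ \nabla\langle z\rangle\Big).$$
The last vector has length at most one where $\bar\chi=0$, and is bounded in terms of $\delta$ elsewhere. Convexity of $L$ gives
$$I(\psi)\le I_*+C\delta\,|\{\psi<0\}|+C_\delta|J|,$$
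with $C$ independent of $\delta$. By both parts of (15), and by (20),
$$I_*\ge(1-C\delta)(1-4\delta)^{d+1}\kappa-C_\delta\rho .$$
Insert this in (21) and (19). Letting $\rho\to0$ and then $\delta\to0$ proves (17).

Comparing (10) with (16) shows that $\kappa>0$. We have obtained the following.

**RESULT 1:** *Let $d\ge1$ and $\gamma>0$. The constant $\kappa$ in (14) satisfies $0<\kappa<\infty$. If $u\to\infty$ and $t/u\to\infty$, then*
$$\mathbb P\{X_t(0)\le e^{-u}\}=\exp\{-(\kappa+o(1))u^{d+1}\}.$$
*The upper bound holds uniformly in $t\ge0$. In particular $\mathbb P\{X_t(0)\to0\}=0$, and every negative moment of $X_t(0)$ is bounded in time.*

For the single pitchfork, by contrast, the stationary negative moments of order $\nu$ and higher are infinite. Result 1 also determines the lifetime.

**RESULT 2:** *Let $d\ge1$ and $\gamma>0$. Then, almost surely,*
$$\lim_{u\to\infty}\frac{\log\tau_u}{u^{d+1}}=\lim_{u\to\infty}\frac{\log\mathbb E\tau_u}{u^{d+1}}=\kappa .$$
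*Consequently $\min_{0\le s\le t}\log X_s(0)\sim-(\kappa^{-1}\log t)^{1/(d+1)}$ almost surely as $t\to\infty$.*

Fix $\eta\in(0,\kappa)$. Since (16) is uniform in the initial state, the Markov property at multiples of $Mu$ gives
$$\mathbb E\tau_u\le Mu\,e^{(\kappa+\eta)u^{d+1}}.$$

For the opposite bound, cut time into intervals of length $h=u^{-d-2}$. Suppose $X(0)$ reaches $e^{-u}$ in one of them. Then either $X(0)\le e^{-u+2}$ at its left end, or $g(0)$ falls by at least one inside it. By (8) and the exponential martingale inequality, such a fall has probability at most $e^{-c/h}$. A union bound and (17) give, for large $u$,
$$\mathbb P\{\tau_u\le e^{(\kappa-\eta)u^{d+1}}\}\le e^{-\eta u^{d+1}/2}.$$
The two bounds prove the statement about the mean. Markov's inequality, the Borel–Cantelli lemma along integer $u$, and monotonicity in $u$ give the almost sure limit. Inverting that limit gives the last assertion. ∎

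It remains to see how the barrier depends on the noise and on the distance to the bifurcation point. Define
$$\Delta U=\inf\Big\{\frac12\int_{\{\phi<0\}}\big(H(\nabla\phi)-\partial_t\phi\big)_+^2:\ \phi\in\mathcal A,\ \phi(0,0)\le-1\Big\},$$
which does not depend on $\sigma$. For $d\ge3$, let $\mathcal G<\infty$ be the expected total time that two independent copies of $S$, started together, spend at the same site.

**RESULT 3:** *(a) For $0<\sigma<\sigma_*$ we have $0<\Delta U<\infty$ and the Arrhenius law*
$$\Big(1-\frac{\sigma^2}{\sigma_*^2}\Big)\frac{\Delta U}{\sigma^2}\le\kappa\le\frac{\Delta U}{\sigma^2}.$$

*(b) For $d=1$ and any fixed $\sigma$ and $D$, the barrier vanishes at the bifurcation point: $\kappa\le C/|\log(\lambda-\lambda_c)|$ as $\lambda\downarrow\lambda_c$.*

*(c) For $d\ge3$ and $\sigma^2\mathcal G<1$, it does not vanish: $\lambda_c=0$ and $\inf_{\lambda>0}\kappa>0$.*

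For (a), the upper bound follows from (13), and it shows that $\Delta U>0$. Put $s=1-\sigma^2/\sigma_*^2$. Since $H\ge\lambda$, we have $H-\sigma^2/2\ge sH$. Insert this in the lower bound of (13) and write $\phi(t,x)=\psi(st,x)$. The change of variables gives $\sigma^2I(\phi)\ge s\,\Delta U$.

For (b), let $\Psi$ be the standard normal distribution function. Ehrhard's inequality [19] states that $\Psi^{-1}(\mathbb P(\cdot))$ is concave under convex combinations of convex events. Hence
$$\sqrt{L_n(q,p)}=\lim_{\ell\to\infty}(2n\ell^d)^{-1/2}\Big(-\Psi^{-1}\big(\mathbb P(A_{n,\ell}(q,p))\big)\Big)_+$$
is convex. So $\sqrt L$ is convex and therefore locally Lipschitz.

Taking $\ell=1$ in (12) shows that $L(q,0)=0$ for $q>\gamma$, so $L(\gamma,0)=0$. Moreover $L$ depends on $q$ and $\lambda$ only through $q-\lambda$. Consequently $L(q,p)\le C(\gamma^2+q^2+p^2)$ for $\gamma,|q|,|p|\le1$, with $C$ independent of $\lambda$. For $R\ge2$, the test function
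$$\phi(z)=-1+\frac{\log(1+|z|_2^2)}{\log(1+R^2)}$$
gives $\kappa\le C(\gamma^2R^2+1/\log R)$. Now take $R=\gamma^{-1/2}$.

For (c) we first show that
$$L(q,p)\ge c\,(H(p)-q)_+^2, \tag{22}$$
with $c$ independent of $\lambda$. We adapt Talagrand's second-moment and concentration argument, which was applied to polymers in [20].

Put $\mathsf w=\exp\{\sigma\int_0^ndW_r(S_{n-r})-\sigma^2n/2\}$, and for the cube $B$ define
$$U(x)=\mathsf E^p_x\mathsf w=\frac{Z_{0,n}e_p(x)}{e^{nH(p)}e_p(x)},\qquad\varrho_r(y)=\sum_{x\in B}\mathsf E^p_x[\mathsf w;\,S_{n-r}=y].$$
The difference $V$ of two independent tilted walks is symmetric, with jump rates $2D\cosh p_i\ge2D$. By the Fourier formula, its Green function at the origin is at most $\mathcal G$. Let $l_t$ be its occupation time of the origin. When $V$ starts at the origin, $l_\infty$ is exponentially distributed. Thus $\mathbb EU=1$ and $\mathbb EU^2\le c_*:=(1-\sigma^2\mathcal G)^{-1}$. The Markov property and reversibility of $V$ also give
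$$\mathbb E\sum_y\varrho_r(y)^2\le c_*|B|\sum_z\mathsf E_z\big[e^{\sigma^2l_{n-r}};V_{n-r}=0\big]\le c_*^2|B|.$$

By the Paley–Zygmund inequality, $\mathbb P\{U(x)\ge\frac12\}\ge1/(4c_*)$. For $p=0$ this proves $\gamma=\lambda$, that is, $\lambda_c=0$. Put $B^+=\{x\in B:U(x)\ge\frac12\}$, and let $\|\cdot\|$ be the norm of $L^2([0,n]\times\mathbb Z^d)$. For constants depending only on $c_*$, the event
$$\mathcal F=\{|B^+|\ge c|B|,\ \|\varrho\|^2\le Cn|B|\}$$
has probability at least $c$.

Take $W\in\mathcal F$ and suppose that $W+\int v\in A_{n,\ell}(q,p)$. Apply Jensen's inequality to each $U(x)$ with $x\in B^+$, and sum. This gives
$$-n(H(p)-q)|B^+|\ge-|B^+|\log2-2\sigma\|\varrho\|\,\|v\|.$$
Hence $\|v\|^2\ge cn|B|\,(H(p)-q-n^{-1}\log2)_+^2$. If two events are at Cameron–Martin distance at least $r$, the product of their probabilities is at most $e^{-r^2/4}$ [21]. Applying this to $\mathcal F$ and $A_{n,\ell}(q,p)$ proves (22).

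Now let $\phi$ be admissible in (14), and put $F=(H(\nabla\phi)-\partial_t\phi)_+\mathbf 1_{\{\phi<0\}}$. Let $R(s)=\eta\max(s^{1/(d+1)},s^{2/5})$. For $\xi\in[-1,1]^d$, follow the curve $(-s,R(s)\xi)$ until $\phi$ first vanishes. Since $\dot R\,\xi\cdot p-H(p)\le d\dot R\log(1+\dot R/D)$ for all $p$, we obtain
$$1\le\int_0^\infty F(-s,R(s)\xi)\,ds+d\int_0^\infty\dot R\log(1+\dot R/D)\,ds .$$
Fix $\eta$, independently of $\lambda$, so that the last term is at most $\frac12$. Averaging over $\xi$ and applying the Cauchy–Schwarz inequality gives
$$\frac14\le\int F^2\,dt\,dx\;\int_0^\infty(2R(s))^{-d}\,ds .$$
The second integral is finite for $d\ge3$. Together with (22), this bounds $I(\phi)$ below uniformly in $\phi$ and $\lambda$. ∎

To summarize, weak noise on the control parameter does not extinguish a supercritical pitchfork, but it does carry it below every positive level. An isolated unit reaches the level $\varepsilon$ in a time of order $\varepsilon^{-\nu}$. On a lattice, the noise must suppress growth in a whole space-time region of diameter of order $|\log\varepsilon|$, and the lifetime becomes $\exp\{(\kappa+o(1))|\log\varepsilon|^{d+1}\}$ for every $\lambda>\lambda_c$. We have not determined the subleading corrections, the lifetime exactly at $\lambda_c$, or the limit of $\kappa$ at the bifurcation point in the cases not covered by Result 3.
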